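\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\Part}{\mathcal P}
\newcommand{\X}{\mathbf X}
\newcommand{\x}{\mathbf x}
\newcommand{\rr}{\mathbf r}
\newcommand{\Int}{\operatorname{Int}}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Optimal Regression using Data-Dependent Coverings\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

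\begin{document}
\maketitle

\begin{abstract}
We show that accurate and interpretable coverings can be found efficiently whenever they exist. In fixed dimension $d$ and for every budget $k$, a deterministic polynomial-time algorithm returns a covering estimator with interpretability index at most $4dk$. Up to a constant, its risk is at most the approximation error of the best collection of hyperrectangles of index $k$, plus $k^d\log n/n$. The design is arbitrary, the noise may be heteroscedastic, and its variance is not estimated. A second estimator, a rule list, competes in any dimension with all coverings by short overlapping rules, with a remainder linear in their index.

We then show that the size of a covering is the exact price of computational efficiency in three classical models whose minimax rate is $k/n$. For $k$ up to a power of $n$, the best polynomial-time rate is $k^{\lfloor d/2\rfloor}/n$ for polyhedra with $k$ facets. It is $k^{\lceil d/2\rceil}/n$ for oblique trees with $k$ leaves and for nearest-prototype rules with $k$ prototypes. These rates hold up to factors $n^{o(1)}$, and the lower bounds assume the hypergraphic planted clique conjecture.
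\end{abstract}

\noindent\textbf{\textit{Keywords:}} Data-dependent covering, Interpretable learning, Oracle inequality, Oblique tree, Statistical--computational gap.

\section{Introduction}

Let $(\X,Y)$ be a random pair in $\R^d\times\R$ with unknown distribution $\Q$, and write
\[
Y=g^*(\X)+Z,\qquad g^*(\X)=\E[Y\mid\X].
\]
We observe $n\ge3$ independent copies $(\X_i,Y_i)$. The quality of a function $g$ is its excess risk $\ell(g^*,g)=\int(g-g^*)^2\,d\Q$. Our only assumption on $\Q$ is
\begin{equation}\tag{H1}\label{H:bounded}
Y\in[0,1].
\end{equation}
In particular $\X$ need not have a density, and $Z$ may depend on $\X$.

We denote by $\Q_n$ the empirical distribution of the $\X_i$. A function is identified with the vector of its values at the sample points. For $u\in\R^n$ and $\rr\subseteq\R^d$ we set
\[
\|u\|_\rr^2=\sum_{i:\,\X_i\in\rr}u_i^2,\qquad \|u\|=\|u\|_{\R^d}.
\]
The letter $C$ denotes a universal constant and $C_d$ a constant depending only on $d$. Both may change from line to line.

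Margot, Baudry, Guilloux and Wintenberger \cite{MBGW} proposed to build estimators from a few overlapping rules instead of a partition. They proved weak consistency for rules satisfying certain \emph{suitability} conditions, which involve an accurate estimate of the noise variance. They left open the construction of a deterministic algorithm with a consistency guarantee, the parsimony of the selected rules, and the rates of convergence. Behind these problems lies a basic question. \emph{If $g^*$ has a short and accurate description by rules, can a description nearly as short and as accurate be found in polynomial time?} We answer it positively for coverings, and we show that the answer is negative for several other short descriptions.

\subsection{Rules, coverings and rule lists}

A \emph{test} is an open or closed half-space. The sets $\R^d$ and $\emptyset$ also count as tests. The class $\T$ of available tests consists either of the axis-parallel half-spaces or of all half-spaces (the \emph{oblique} case). A \emph{rule} $\rr$ is an intersection of tests, and its \emph{length} $|\rr|\ge1$ is their number. Axis-parallel rules are thus hyperrectangles. In \cite{MBGW} a two-sided condition counts as one test, which changes lengths by a factor of at most two.

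A finite collection $\C$ of rules can be turned into a predictor in two ways.
\begin{itemize}
\item Let $\Part(\C)$ be the partition of $\R^d$ in which two points share a cell when they belong to the same rules. The \emph{covering estimator} of \cite{MBGW} predicts the mean of the $Y_i$ in each cell, and $0$ in cells without data. We treat the set of uncovered points as a cell.
\item A \emph{rule list} orders the rules and attaches a value to each. It predicts the value of the first rule containing $\x$, and $0$ if there is none.
\end{itemize}
Each reading has its own approximation error:
\begin{align*}
a_n(\C)&=\frac1n\sum_{A\in\Part(\C)}\min_c\|g^*-c\|_A^2,\\
b_n(\C)&=\Q_n\Big(\R^d\setminus\bigcup_{\rr\in\C}\rr\Big)+\frac1n\sum_{\rr\in\C}\min_c\|g^*-c\|_\rr^2 .
\end{align*}
For a deterministic $\C$, their expectations are at most the corresponding population quantities. If $\C$ covers the sample and $g^*$ is constant on each rule, then $b_n(\C)=0$, however much the rules overlap.

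\subsection{Interpretability and computation}

Following \cite{MBGW}, the \emph{interpretability index} of a collection or of a list is
\[
\Int(\C)=\sum_{\rr\in\C}|\rr| .
\]
The index does not count the table of cell values of a covering estimator. A rule list has no such table, so a small index is a stronger requirement for a list.

Oracle inequalities are known for optimal trees \cite{Donoho,BSRM,CG21,XGT}, with hierarchical partitions as the benchmark. Sleeping experts \cite{FSSW} compete with richer benchmarks. Chatterjee and Goswami \cite{CG22} use them for arbitrary rectangular partitions of a lattice. In multi-group learning they give guarantees on overlapping groups \cite{TH}, including fast rates \cite{SCGS}; see also \cite{ADHL}. These aggregated predictors involve the whole dictionary of rules, so they come with no useful bound on the index.

On the combinatorial side, Muthukrishnan and Suel \cite{MS} approximate the best grid partition of an array within constant factors. Applied to the $Y_i$, a multiplicative guarantee of this type does not control the excess risk, because the noise dominates the objective. The noise variance enters the suitability conditions of \cite{MBGW} for the same reason.

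Our approach is to \emph{denoise first and select afterwards}. The predictions of sleeping experts are accurate on all rules at once. Once they replace the responses, multiplicative approximations become oracle inequalities, and the noise variance plays no role. To our knowledge, Theorems~\ref{th:covering} and~\ref{th:list} are the first polynomial-time guarantees that bound both the risk, at a fast rate, and the index against all coverings.

Theorem~\ref{th:gap} shows that this method is optimal for three geometric models. Without noise, polyhedra in fixed dimension are efficiently learnable from a number of examples nearly linear in the number of facets \cite{BEHW}. With noise, the number of facets must be replaced by the number of vertices allowed by McMullen's upper bound theorem.

Several ingredients are borrowed. The denoising step is a variant of the algorithms in \cite{FSSW,CMS}. Reweighting with nets comes from \cite{BG,MS}, and prepending rules from \cite{TH}. Fitting a simple model to the predictions of a complex one is an old idea \cite{CS}. Coverings by simplices were used for convex regression in \cite{KP}. Our reduction follows those for submatrix and subtensor detection \cite{MW,BBH,LZ22}.

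The algorithms and the results are stated in Section~\ref{sec:main}. They are proved in Sections~\ref{sec:proof} and~\ref{sec:gap}, and illustrated in Section~\ref{sec:illustrations}. Four auxiliary propositions are proved in the appendix.

\section{Optimal prediction based on coverings}\label{sec:main}

\subsection{The algorithms}

Set
\[
\begin{array}{lll}
s_n=2d(2n+1),&\nu=4d&\text{in the axis-parallel case,}\\[2pt]
s_n=(2n+1)^{d+1},&\nu=\lceil8\log n\rceil&\text{in the oblique case.}
\end{array}
\]
The tests cut at most $s_n$ subsets out of any $2n$ points. In the oblique case this is Sauer's lemma. Let
\[
M=2(n+1)n^2s_n,\qquad \lambda=\lceil\log M\rceil,\qquad G=\{0,1/n,\dots,1\}.
\]
Thus $\lambda\le C\log(dn)$ in the axis-parallel case, and $\lambda\le Cd\log n$ in the oblique case.

From $\X_1,\dots,\X_n$ alone, we compute a set $\T_n$ of at most $s_n$ tests. It contains $\R^d$, it realizes every subset of the sample cut out by a test, and no sample point lies on the boundary of one of its elements. This is done by sorting in the axis-parallel case. In the oblique case it is done by linear programming, adding one point at a time.

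Fix a maximal length $l$. An \emph{expert} is a pair $(\rr,c)$, where $\rr$ is an intersection of at most $l$ tests of $\T_n$ and $c\in G$.

\subsubsection{Denoising}\label{sec:denoise}

Give the expert $(\rr,c)$ the initial weight $M^{-|\rr|}$. For $i=1,\dots,n$:
\begin{enumerate}
\item Compute the weighted mean of $c$ over the experts such that $\X_i\in\rr$. Let $p_i$ be a nearest point of $G$.
\item Multiply the weight of each of these experts by $1+\frac14(c-p_i)(Y_i-p_i)$.
\end{enumerate}
The output is the vector $p=(p_1,\dots,p_n)$.

\subsubsection{Selection of a covering}

Let $\N$ be a finite set of tests. If $\X_i$ and $\X_j$ lie in the same cell $A$ of $\Part(\N)$, put $\omega_{ij}=(p_i-p_j)^2/(n\Q_n(A))$. Otherwise put $\omega_{ij}=0$. Then
\begin{equation}\label{eq:V}
V(\N):=\sum_{i<j}\omega_{ij}=\sum_{A\in\Part(\N)}\min_c\|p-c\|_A^2 .
\end{equation}
A test \emph{separates} two points if it contains exactly one of them.

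\begin{definition}
Let $w$ be positive weights on $\T_n$. A set $\N\subseteq\T_n$ is a \emph{$k$-net} if, for any two sample points in the same cell of $\Part(\N)$, the tests separating them have total weight at most $w(\T_n)/(4k)$.
\end{definition}

\begin{proposition}\label{prop:net}
A $k$-net with at most $\nu k$ elements can be computed in polynomial time.
\end{proposition}

Given a budget $k\in\{1,\dots,n\}$, start from $w\equiv1$ and repeat $7k\lambda$ times:
\begin{enumerate}
\item Compute such a $k$-net $\N$. Stop if $V(\N)=0$.
\item For each $T\in\T_n$, let $q(T)$ be the sum of $\omega_{ij}/V(\N)$ over the pairs separated by $T$. Multiply $w(T)$ by $1+q(T)$.
\end{enumerate}
Let $\C_{n,k}$ be the net with the smallest value of $V$ among those computed, viewed as a collection of rules of length one. Let $g_{n,k}$ be its covering estimator. An automatic choice of the budget is
\[
\hat k=\min\{k\ge1:\ V(\C_{n,k})\le\lambda(\nu k)^d\}.
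\]
Since $V\le n$, we have $\hat k\le n$.

\subsubsection{Selection of a rule list}

Start from the empty list $f\equiv0$. Find an expert maximizing
\[
\frac{\|p-f\|_\rr^2-\|p-c\|_\rr^2}{|\rr|}.
\]
If the maximum is at least $\lambda$, put the rule $\rr$ with value $c$ at the head of the list and repeat. Otherwise stop, and call the list $f_n$. Each step decreases $\|p-f\|^2\le n$ by at least $\lambda$, so there are at most $n$ steps.

All these procedures are deterministic and handle rational numbers of polynomial size. Their running time is polynomial in $s_n^l$ and in the size of the input.

\subsection{Main results}

Our first result says that, for every budget, the covering estimator does as well as the best collection of rules.

\begin{theorem}\label{th:covering}
Assume \eqref{H:bounded} and take $l=2d$. With probability at least $1-5/n^2$, the following hold.
\begin{enumerate}
\item For every $k\le n$, we have $\Int(\C_{n,k})\le\nu k$ and
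\[
\ell(g^*,g_{n,k})\le C_d\Big(\inf_{\Int(\C)\le k}a_n(\C)+\frac{(\nu k)^d\log n}{n}\Big).
\]
\item For every nonempty collection $\C$, with $K=\Int(\C)$,
\begin{align*}
\ell(g^*,g_{n,\hat k})&\le C_d\Big(a_n(\C)+\frac{(\nu K)^d\log n}{n}\Big),\\
\Int(\C_{n,\hat k})&\le C_d\Big(\nu K+\Big(\frac{n\,a_n(\C)}{\log n}\Big)^{1/d}\Big).
\end{align*}
\end{enumerate}
\end{theorem}

\begin{remark}
For hyperrectangles, $\nu=4d$, so the index is optimal up to a constant factor. The term $k^d/n$ cannot be avoided. Indeed, $k$ tests can generate $(k/d)^d$ cells, on which $g^*$ may take arbitrary values.
\end{remark}

When $g^*$ is nearly constant on the rules themselves, the remainder becomes linear in the index and the constants no longer depend on $d$.

\begin{theorem}\label{th:list}
Assume \eqref{H:bounded} and let $d,l\ge1$ be arbitrary. With probability at least $1-3/n^2$, for every nonempty collection $\C$ of rules of length at most $l$, with $K=\Int(\C)$,
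\begin{align*}
\ell(g^*,f_n)&\le C\Big(b_n(\C)+\frac{K\lambda\log n}{n}\Big),\\
\Int(f_n)&\le K(\log n+18)+\frac{3n\,b_n(\C)}{\lambda}.
\end{align*}
\end{theorem}

For example, suppose that the support of $\X$ is covered by axis-parallel rules of bounded length and total length $K$, and that $g^*$ is constant on each. Then, in time polynomial in $n$ and $d$, we obtain a list of index $O(K\log n)$ and risk $O(K\log(dn)\log n/n)$.

\subsection{The price of computational efficiency}

Fix $d\ge2$. Let $\F_k$ be one of the following classes of functions $\R^d\to[0,1]$, and let $\rho$ be the corresponding exponent.
\begin{itemize}
\item \emph{Polyhedra}, $\rho=\lfloor d/2\rfloor$. The function is constant on an intersection of at most $k$ half-spaces, and constant on its complement.
\item \emph{Oblique trees}, $\rho=\lceil d/2\rceil$. The function is constant on each leaf of a binary tree with at most $k$ leaves, whose nodes test half-spaces.
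\item \emph{Nearest prototypes}, $\rho=\lceil d/2\rceil$. There are at most $k$ labelled points of $\R^d$, and the function returns the label of the nearest one. Ties go to the smallest index.
\end{itemize}
For an estimator $\hat g$, let $R_{n,k}(\hat g)$ be the supremum of $\E\,\ell(g^*,\hat g)$ over all $\Q$ satisfying \eqref{H:bounded} with $g^*\in\F_k$.

If computation is ignored, the minimax risk for $2\le k\le n$ is $k/n$, up to a factor $\log n$. This is classical. Each class induces $n^{O(k)}$ partitions of the sample, which gives the upper bound for least squares \cite[Theorem~11.4]{GKKW}. Each class also shatters $k$ points in convex position, which gives the lower bound.

A \emph{polynomial-time estimator} is a randomized algorithm that receives the sample and a point $\x$, and returns a prediction in polynomial time. No restriction is put on the form of the prediction. For an integer $r\ge2$, consider the following hypothesis.

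\medskip\noindent
(H2)$_r$\quad\emph{For every $\alpha\in(0,1/2)$, no randomized polynomial-time test distinguishes the following two distributions with both error probabilities tending to zero. The first is the $r$-uniform hypergraph on $N$ vertices whose edges are present independently with probability $1/2$. The second is obtained from the first by planting a clique on $\lceil N^\alpha\rceil$ uniformly chosen vertices.}
\medskip

This is a weak form of the hypergraphic planted clique conjecture \cite{ZX,LZ20}. For $r=2$ it is the usual planted clique conjecture.

\begin{theorem}\label{th:gap}
Let $d\ge2$, and let $\F_k$ and $\rho$ be as above.
\begin{enumerate}
\item The rule list with oblique tests and $l=d+1$ satisfies, for all three classes and all $k$,
\[
R_{n,k}(f_n)\le C_d\,\frac{k^\rho\log^2n}{n}.
\]
\item Assume that $\rho\ge2$ and that {\upshape(H2)$_\rho$} holds. Let $\gamma\in(0,1)$, $\eta>0$ and $k=\lfloor n^\gamma\rfloor$. Then no polynomial-time estimator satisfies
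\[
R_{n,k}(\hat g)=O\bigg(n^{-\eta}\min\Big\{\frac{k^\rho}{n},\Big(\frac kn\Big)^{\rho/(2\rho-1)}\Big\}\bigg).
\]
This remains true if the responses are binary and $g^*$ takes two known values.
\end{enumerate}
\end{theorem}

For $\gamma\le1/(2\rho)$ the minimum is $k^\rho/n$, so the two bounds match. For every $\gamma\in(0,1)$ the lower bound is polynomially larger than the minimax rate. Hence oblique trees can be estimated efficiently at the minimax rate, up to logarithms, in the plane. Under the usual planted clique conjecture they cannot in dimension three. For polyhedra the gap opens in dimension four.

\section{Proof of Theorems~\ref{th:covering} and~\ref{th:list}}\label{sec:proof}

\subsection{Denoising on all rules at once}

\begin{proposition}\label{prop:denoise}
With probability at least $1-n^{-2}$, every rule $\rr$ of length at most $l$ and every $c\in G$ satisfy
\begin{equation}\label{eq:local}
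\|p-c\|_\rr^2\le3\|g^*-c\|_\rr^2+16\lambda|\rr| .
\end{equation}
\end{proposition}

\begin{proof}
We condition on $\X_1,\dots,\X_n$. Both sides depend on $\rr$ only through its length and the sample points it contains, so it suffices to consider experts. The total initial weight is at most
\begin{equation}\label{eq:kraft}
\sum_{j\ge1}(n+1)s_n^jM^{-j}\le\sum_{j\ge1}(2n^2)^{-j}\le n^{-2}.
\end{equation}
The prediction $p_i$ is within $1/(2n)$ of the weighted mean. Step $i$ therefore multiplies the total weight by at most $1+1/(8n)$, and all final weights are at most $1$.

Fix an expert $(\rr,c)$ and put $u_i=(c-p_i)\mathbf 1_{\X_i\in\rr}$. Since $\log(1+z)\ge z-z^2$ for $|z|\le1/2$, the bound on its final weight gives
\[
\frac14\sum_iu_i(Y_i-p_i)-\frac1{16}\|u\|^2\le\lambda|\rr| .
\]
The variable $u_i$ is determined by $Y_1,\dots,Y_{i-1}$. Given these, $Z_i$ is centered and lies in an interval of length one. By Hoeffding's lemma,
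\[
\E\exp\Big(-\frac14\sum_iu_iZ_i-\frac1{128}\|u\|^2\Big)\le1 .
\]
By Markov's inequality and \eqref{eq:kraft}, with probability at least $1-n^{-2}$ this exponent is at most $\lambda|\rr|$ for all experts.

We add the two bounds and write $Y_i-p_i=Z_i+(g^*(\X_i)-c)+(c-p_i)$. This gives
\begin{align*}
\frac{23}{128}\|u\|^2&\le2\lambda|\rr|+\frac14\sum_iu_i\big(c-g^*(\X_i)\big)\\
&\le2\lambda|\rr|+\frac7{128}\|u\|^2+\frac27\|g^*-c\|_\rr^2 .
\end{align*}
Since $\|u\|^2=\|p-c\|_\rr^2$ and $16/7\le3$, we obtain \eqref{eq:local}.
\end{proof}

From now on we work on the event of Proposition~\ref{prop:denoise}. Let $\C$ be a collection of rules of length at most $l$, and let $K=\Int(\C)\ge1$. Let $n_0$ be the number of sample points that $\C$ does not cover. For $\rr\in\C$, let $c_\rr\in G$ be nearest to the empirical mean of $g^*$ on $\rr$, with an arbitrary choice if $\rr$ contains no sample point. Then
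\[
n_0+\sum_{\rr\in\C}\|g^*-c_\rr\|_\rr^2\le n\,b_n(\C)+\frac{K}{4n}.
\]
Summing \eqref{eq:local} over $\C$, we get
\begin{equation}\label{eq:B}
B:=n_0+\sum_{\rr\in\C}\|p-c_\rr\|_\rr^2\le3n\,b_n(\C)+17\lambda K .
\end{equation}
Each sample point is uncovered or lies in some rule of $\C$. Hence
\begin{equation}\label{eq:global}
\|p-g^*\|^2\le2B+2\sum_{\rr\in\C}\|g^*-c_\rr\|_\rr^2\le8n\,b_n(\C)+35\lambda K .
\end{equation}

We need two further facts, proved in the appendix.

\begin{proposition}\label{prop:dev}
Let $\mathcal H$ be a class of functions $\R^d\to[0,1]$ with at most $S$ distinct restrictions to any $2n$ points. For every $t>0$, with probability at least $1-e^{-t}$,
\[
n\,\ell(g^*,h)\le2\|h-g^*\|^2+3(\log S+t)\qquad\text{for all }h\in\mathcal H .
\]
\end{proposition}

We apply it only to classes parametrized in a Borel way by finitely many real numbers, for which the suprema are universally measurable.

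\begin{proposition}\label{prop:geometry}
Let $F\subset\R^d$ be finite.
\begin{enumerate}
\item Let $\N$ be a set of at most $K$ tests, $K\ge1$. There are at most $C_dK^d$ rules of length at most $2d$ whose traces on $F$ form a partition of $F$ finer than $\Part(\N)$. They can be taken axis-parallel if the tests are.
\item Let $d\ge2$ and $g\in\F_k$. Then $F$ is covered by at most $C_dk^\rho$ oblique rules $\rr$ of length at most $d+1$ such that $g$ is constant on each $F\cap\rr$.
\end{enumerate}
\end{proposition}

\subsection{Approximation error of the covering}

\begin{proposition}\label{prop:select}
For every $k\le n$ and every set $\N^*$ of at most $k$ tests,
\[
V(\C_{n,k})\le2V(\N^*).
\]
\end{proposition}

\begin{proof}
We may assume that $\N^*\subseteq\T_n$. Suppose that $V(\N)>2V(\N^*)$ in all $t=7k\lambda$ rounds, and consider one round.

By the net property,
\[
\sum_Tw(T)q(T)=\sum_{i<j}\frac{\omega_{ij}}{V(\N)}\;w\big(\{T:\ T\text{ separates }\X_i,\X_j\}\big)\le\frac{w(\T_n)}{4k}.
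\]
So the total weight is multiplied by at most $e^{1/(4k)}$.

Write $v(A)=\min_c\|p-c\|_A^2$. The sum of $\omega_{ij}$ over the pairs separated by no test of $\N^*$ equals
\[
\sum_{\substack{A\in\Part(\N)\\ \Q_n(A)>0}}\ \sum_{A^*\in\Part(\N^*)}\frac{\Q_n(A\cap A^*)}{\Q_n(A)}\,v(A\cap A^*)\le\sum_{A^*\in\Part(\N^*)}v(A^*)=V(\N^*).
\]
Hence $\sum_{T\in\N^*}q(T)\ge1/2$. In particular $\N^*$ is nonempty, and $\prod_{T\in\N^*}w(T)$ is multiplied by at least $3/2$.

After $t$ rounds, some weight is at least $(3/2)^{t/k}$, while the total weight is at most $s_ne^{t/(4k)}$. Thus $7\lambda(\log(3/2)-1/4)\le\log s_n$. This is impossible, because $7(\log(3/2)-1/4)>1$ and $\lambda>\log s_n$.
\end{proof}

Now let $\C$ be any collection with $\Int(\C)\le K$, where $K\ge1$, and let $\N^*$ be the set of tests occurring in its rules. The partition $\Part(\N^*)$ is finer than $\Part(\C)$. The first part of Proposition~\ref{prop:geometry}, applied to the sample, gives a collection $\C'$ of rules of length at most $2d$ with $\Int(\C')\le C_dK^d$ and $b_n(\C')\le a_n(\C)$. By \eqref{eq:global} and \eqref{eq:V},
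\begin{align}
\|p-g^*\|^2&\le8n\,a_n(\C)+C_d\lambda K^d,\label{eq:teacher}\\
V(\N^*)&\le2\|p-g^*\|^2+2n\,a_n(\C)\le18n\,a_n(\C)+C_d\lambda K^d.\label{eq:Vstar}
\end{align}

\subsection{Estimation error of the covering}

On a finite set, $j\ge0$ tests generate at most $N_j:=(j+1)^d$ nonempty cells. Note that $N_j\ge j+1$.

Let $\N\subseteq\T_n$ have $j$ elements, and let $\Pi_\N$ be the orthogonal projection of $\R^n$ onto the vectors that are constant on its cells. Given the design, $\|\Pi_\N Z\|^2$ is a sum of at most $N_j$ independent terms $\xi^2$. Each satisfies $\E e^{z\xi}\le e^{z^2/8}$ for all real $z$. Integrating over a centered Gaussian $z$ of variance $2$ gives $\E e^{\xi^2}\le\sqrt2$. Therefore
\begin{equation}\label{eq:noise}
\|\Pi_\N Z\|^2\le\lambda N_j\qquad\text{for all }j\text{ and all such }\N,
\end{equation}
except with probability at most
\[
\sum_{j\ge0}s_n^j\,2^{N_j/2}M^{-N_j}\le\sum_{j\ge0}n^{-2N_j}\le2n^{-2}.
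\]

Let $\mathcal H_j$ be the class of $G$-valued functions that are constant on the cells generated by some $j$ tests. It has at most $s_n^j(n+1)^{N_j}\le(M/n^2)^{N_j}$ restrictions to $2n$ points. We apply Proposition~\ref{prop:dev} with $t=2N_j\log n$. Except with probability $2n^{-2}$,
\begin{equation}\label{eq:devH}
n\,\ell(g^*,h)\le2\|h-g^*\|^2+3\lambda N_j\qquad\text{for all }j\text{ and all }h\in\mathcal H_j .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:covering}]
The events \eqref{eq:local}, \eqref{eq:noise} and \eqref{eq:devH} hold together with probability at least $1-5/n^2$. Fix $k$, and let $\Pi$ be the projection associated with $\C_{n,k}$. This collection has $j\le\nu k$ tests, and $g_{n,k}=\Pi Y$ on the sample. Since $\Pi g^*$ is at least as close to $g^*$ as $\Pi p$ is,
\[
\|g_{n,k}-g^*\|\le\|\Pi p-g^*\|+\|\Pi Z\|\le V(\C_{n,k})^{1/2}+\|p-g^*\|+(\lambda N_j)^{1/2}.
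\]
Rounding $g_{n,k}$ to $G$ changes it by at most $1/(2n)$ everywhere and gives an element of $\mathcal H_j$. So \eqref{eq:devH} yields
\begin{equation}\label{eq:master}
n\,\ell(g^*,g_{n,k})\le C_d\big(V(\C_{n,k})+\|p-g^*\|^2+\lambda(\nu k)^d\big).
\end{equation}
The first assertion follows from Proposition~\ref{prop:select}, \eqref{eq:teacher} and \eqref{eq:Vstar}, with $K=k$.

For the second, let
\[
k^*=K+\big\lceil\nu^{-1}(2V(\N^*)/\lambda)^{1/d}\big\rceil .
\]
If $k^*\le n$, Proposition~\ref{prop:select} gives $V(\C_{n,k^*})\le\lambda(\nu k^*)^d$. Hence $\hat k\le k^*$, and this also holds trivially if $k^*>n$. By \eqref{eq:Vstar},
\[
\nu\hat k\le C_d\big(\nu K+(n\,a_n(\C)/\lambda)^{1/d}\big).
\]
This bounds the index, since $\log n\le\lambda\le C_d\log n$. The risk bound follows from \eqref{eq:master}, \eqref{eq:teacher} and $V(\C_{n,\hat k})\le\lambda(\nu\hat k)^d$.
\end{proof}

\subsection{Risk and length of the rule list}

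\begin{proof}[Proof of Theorem~\ref{th:list}]
Let $f$ be the current list, let $E=\|p-f\|^2$, and let $B$ be as in \eqref{eq:B}. Every covered sample point is counted at least once in the following sum, and every uncovered one contributes at most $1$ to $E$. Thus
\[
\sum_{\rr\in\C}\big(\|p-f\|_\rr^2-\|p-c_\rr\|_\rr^2\big)\ge(E-n_0)-(B-n_0)=E-B .
\]
The maximum computed by the algorithm is therefore at least $(E-B)/K$. At termination,
\begin{equation}\label{eq:stop}
\|p-f_n\|^2\le B+K\lambda .
\end{equation}

Put $\varphi(z)=\max\{\lambda,(z-B)/K\}$, a nondecreasing function. Suppose that a step adds a rule $\rr$ and decreases $E$ to $E'$. Then
\[
|\rr|\le\frac{E-E'}{\varphi(E)}\le\int_{E'}^E\frac{dz}{\varphi(z)} .
\]
Summing over the steps and using \eqref{eq:B},
\[
\Int(f_n)\le\int_0^n\frac{dz}{\varphi(z)}\le\frac{B+K\lambda}{\lambda}+K\log n\le K(\log n+18)+\frac{3n\,b_n(\C)}{\lambda}.
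\]

The lists of index $J$ with values in $G$ have at most $(2(n+1)s_n)^J=(M/n^2)^J$ restrictions to $2n$ points. Indeed, for each test it suffices to record its trace, whether it ends a rule, and a value. We apply Proposition~\ref{prop:dev} with $t=2(J+1)\log n$ for each $J\ge0$. Except with probability $2n^{-2}$,
\begin{align*}
n\,\ell(g^*,f_n)&\le2\|f_n-g^*\|^2+3\lambda(\Int(f_n)+1)\\
&\le4\|p-f_n\|^2+4\|p-g^*\|^2+3\lambda(\Int(f_n)+1).
\end{align*}
We conclude with \eqref{eq:stop}, \eqref{eq:B}, \eqref{eq:global} and the bound on the index.
\end{proof}

\section{Proof of Theorem~\ref{th:gap}}\label{sec:gap}

\subsection{Upper bound}

We apply the second part of Proposition~\ref{prop:geometry} to the sample. It gives a collection $\C$ with $b_n(\C)=0$ and $\Int(\C)\le C_dk^\rho$. Theorem~\ref{th:list} holds for all collections simultaneously, so it applies to this random one. The exceptional event contributes at most $3/n^2$ to the risk. This proves the first assertion.

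\subsection{Lower bound}

Write $r=\rho\ge2$ and $[U]=\{1,\dots,U\}$. The geometric step is that each class can represent a product of $r$ sparse sets at a cost linear in their size.

\begin{proposition}\label{prop:embed}
For each of the three classes there is an injective map $x:\mathbb N^r\to\mathbb Z^d$, computable in polynomial time, with the following property. Let $A_1,\dots,A_r\subseteq[U]$ have at most $t$ elements each, and let $0<\delta\le1/2$. Then some $g\in\F_{(r+2)(t+1)}$ satisfies
\[
g(x(a))=\tfrac12+\delta\,\mathbf 1_{A_1\times\dots\times A_r}(a)\qquad\text{for all }a\in[U]^r .
\]
\end{proposition}

The proof is in the appendix. Suppose that a polynomial-time estimator $\hat g$ achieves the rate in the second assertion. That is, $R_{n,k}(\hat g)=O(n^{-\zeta-\eta})$, where
\[
\zeta=\max\Big\{1-r\gamma,\ \frac{r(1-\gamma)}{2r-1}\Big\}.
\]
We construct a test that contradicts (H2)$_r$.

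\paragraph{Parameters.}
If $\gamma\le1/(2r)$, let $(\theta_0,\alpha_0)=(0,r\gamma)$. Otherwise let $\theta_0=(r\gamma-1/2)/(1-\gamma)$ and $\alpha_0=1/2$. In both cases
\[
\theta_0+\alpha_0=\gamma(\theta_0+r),\qquad \zeta(\theta_0+r)=r(1-\alpha_0).
\]
Decrease $\alpha_0$ slightly, and then perturb both numbers. We obtain rationals $\theta\ge0$ and $\alpha\in(0,1/2)$ such that
\begin{equation}\label{eq:param}
\theta+\alpha<\gamma(\theta+r),\qquad(\zeta+\eta)(\theta+r)>r(1-\alpha).
\end{equation}
Given a hypergraph on $N$ vertices, set
\begin{gather*}
m=\lfloor N/r\rfloor,\qquad\kappa=\lceil N^\alpha\rceil,\qquad J=\lceil m^\theta\rceil,\\
n=Jm^r,\qquad L=\lceil\log n\rceil,\qquad\delta=1/(4L).
\end{gather*}

\paragraph{From hypergraphs to an array.}
Draw $j_0$ uniformly in $[J]$ and let hypergraph number $j_0$ be the input. Generate the other $J-1$ hypergraphs independently from the planted distribution. In each hypergraph, fix $r$ disjoint groups of $m$ vertices. Identify the edges of hypergraph $j$ that have one vertex in each group with the points of
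\[
\Gamma_j=\{(j-1)m+1,\dots,jm\}^r .
\]
The union $\Gamma$ of these blocks has $n$ points. Let $D(a)\in\{0,1\}$ indicate whether the edge $a\in\Gamma$ is present.

Let $\Delta_j\subseteq\Gamma_j$ be the set of edges inside the planted clique, with $\Delta_{j_0}=\emptyset$ under the null hypothesis. Put $\Delta=\bigcup_j\Delta_j$. Given the cliques and $j_0$, we have $D=1$ on $\Delta$, and the other entries of $D$ are independent fair bits.

Each $\Delta_j$ is a product of $r$ sets of size at most $\kappa$. Hence $\Delta=\Gamma\cap(A_1\times\dots\times A_r)$ for sets $A_i\subseteq[Jm]$ of size at most $J\kappa$. By Proposition~\ref{prop:embed} and the first inequality of \eqref{eq:param}, for large $N$ there is $g^*\in\F_k$, with $k=\lfloor n^\gamma\rfloor$, such that
\[
g^*(x(a))=\tfrac12+\delta\,\mathbf 1_\Delta(a),\qquad a\in\Gamma .
\]

\paragraph{From the array to a sample.}
Draw $a^1,\dots,a^{2n}$ independently and uniformly in $\Gamma$, and set $\X_i=x(a^i)$. The probability that some point is drawn more than $L$ times is at most $n2^L/L!=o(1)$. In that case the test gives up.

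Let $P_0$ and $P_1$ be the Bernoulli laws with means $1/2$ and $1/2+\delta$. For $t\le L$ we have $(1+2\delta)^t\le e^{1/2}<2$, so $2P_0^{\otimes t}-P_1^{\otimes t}$ is a probability distribution. For each point $a$ drawn $t$ times, generate its $t$ responses independently of the other points, according to
\[
P_1^{\otimes t}\quad\text{if }D(a)=1,\qquad\qquad2P_0^{\otimes t}-P_1^{\otimes t}\quad\text{if }D(a)=0 .
\]
These laws have at most $2^L\le2n$ atoms. They can be sampled in polynomial time with negligible total error.

Averaged over $D(a)$, the responses have law $P_1^{\otimes t}$ for $a\in\Delta$ and $P_0^{\otimes t}$ for $a\notin\Delta$. So, given the cliques and $j_0$, the $2n$ pairs are within total variation distance $o(1)$ of an i.i.d.\ sample with regression function $g^*$. This bound is uniform, and we may treat the sample as exactly i.i.d.

\paragraph{The test.}
Run $\hat g$ on the first $n$ observations, and compute
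\begin{align*}
S&=\{a\in\Gamma_{j_0}:\ \hat g(x(a))>1/2+\delta/2\},\\
W&=\sum_{i=n+1}^{2n}\mathbf 1_S(a^i)\,(Y_i-1/2).
\end{align*}
Put $\sigma=\frac12(\kappa/(2r))^r$. Declare that a clique is present if $|S|\ge\sigma$ and $W\ge\delta|S|/4$.

Given $S$ and the cliques, $W$ has mean $\delta|S\cap\Delta_{j_0}|$ and variance at most $|S|/4$. Under the null hypothesis the mean is zero. By Chebyshev's inequality, the error probability is then at most $4/(\delta^2\sigma)=o(1)$.

Under the alternative, the $J$ hypergraphs are i.i.d. Thus $j_0$ is independent of the cliques, of the sample and of $\hat g$. Each point of the symmetric difference $S\triangle\Delta_{j_0}$ has squared error at least $\delta^2/4$. Therefore
\[
\E\,|S\triangle\Delta_{j_0}|\le\frac4{\delta^2}\cdot\frac nJ\,R_{n,k}(\hat g)=O\big(m^{r-(\zeta+\eta)(\theta+r)}\log^2m\big)=o(\kappa^r),
\]
by the second inequality of \eqref{eq:param}.

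With probability tending to one, the clique has at least $\kappa/(2r)$ vertices in each group, so that $|\Delta_{j_0}|\ge2\sigma$. By Markov's inequality, we also have $|S\triangle\Delta_{j_0}|\le|\Delta_{j_0}|/4$ with probability tending to one. On these events $|S|\ge\sigma$ and $|S\cap\Delta_{j_0}|\ge3|S|/5$. Chebyshev's inequality then gives $W\ge\delta|S|/4$ with probability $1-O(1/(\delta^2\sigma))$.

Both error probabilities tend to zero, and the test runs in time polynomial in $N$. This contradicts (H2)$_r$ and proves Theorem~\ref{th:gap}.\qed

\section{Illustrations}\label{sec:illustrations}

We apply Theorem~\ref{th:covering} with axis-parallel tests, and write $g_n=g_{n,\hat k}$ and $\C_n=\C_{n,\hat k}$.

\begin{corollary}\label{cor:rates}
Assume \eqref{H:bounded}.
\begin{enumerate}
\item For every $\Q$, $\ell(g^*,g_n)\to0$ almost surely.
\item Suppose that $\X\in[0,1]^d$ and that $g^*$ is H\"older continuous with exponent $\beta\in(0,1]$. With probability at least $1-5/n^2$,
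\[
\ell(g^*,g_n)=O\Big(\Big(\frac{\log n}{n}\Big)^{\frac{2\beta}{2\beta+d}}\Big),\qquad
\Int(\C_n)=O\Big(\Big(\frac{n}{\log n}\Big)^{\frac1{2\beta+d}}\Big).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Functions that are constant on the cells of a finite grid are dense in $L^2(\Q)$. For $\varepsilon>0$, choose such a function $h$ with $\ell(g^*,h)\le\varepsilon$, and let $\C$ consist of the tests of its grid. By the law of large numbers, $\limsup a_n(\C)\le\varepsilon$ almost surely. The first assertion follows from Theorem~\ref{th:covering} and the Borel--Cantelli lemma.

For the second, take the regular grid with $m=\lceil(n/\log n)^{1/(2\beta+d)}\rceil$ intervals per axis. Its index is at most $dm$, and $a_n(\C)=O(m^{-2\beta})$.
\end{proof}

The rate is minimax up to the logarithmic factor \cite[Theorem~3.2]{GKKW}. A well-tuned regular grid would also attain it, but the algorithm is given neither $\beta$ nor the design, and it competes with irregular collections as well. The next example shows that the order of the index cannot be improved.

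\begin{example}
Let $\X$ be uniform on $[0,1]^d$ and $g^*(\x)=(x_1+\dots+x_d)/d$.

A collection of index $K$ cuts each line parallel to the first axis into at most $K+1$ intervals. Any function constant on its cells therefore has excess risk at least $1/(12d^2(K+1)^2)$. The accuracy of Corollary~\ref{cor:rates} with $\beta=1$ thus requires an index of order $(n/\log n)^{1/(2+d)}$, which $g_n$ attains.

On a hyperrectangle of volume $v$, the variance of $g^*$ is at least $v^{2/d}/(12d)$. By convexity, a partition into $K$ hyperrectangles has approximation error at least $K^{-2/d}/(12d)$. For the same accuracy it needs a number of rules of order $(n/\log n)^{d/(2+d)}$. This is the $d$-th power of the index of $g_n$.
\end{example}

\section{Conclusion and perspectives}

Coverings can be learned in polynomial time, under any design, with a near-optimal risk and a near-optimal index. This settles the questions of \cite{MBGW} on a deterministic algorithm, on parsimony, on rates and on strong consistency, for bounded responses and rules built from half-spaces. The algorithms do not check the suitability conditions and do not estimate the noise variance, since neither is needed. For polyhedra, oblique trees and nearest prototypes, with $k\le n^{1/(2\rho)}$, no efficient method does polynomially better than a covering by simplices, unless the planted clique hypothesis fails.

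Several problems remain. The degree of the running time grows with $l$, and with $d$ for oblique tests, so the algorithms are not practical as they stand. We have not optimized the logarithmic factors. For $k>n^{1/(2\rho)}$ the two bounds of Theorem~\ref{th:gap} do not match. Finally, our hard designs are concentrated on a low-dimensional set, and we do not know the polynomial-time rate for oblique trees under the uniform design.

\section*{Appendix}

\subsection*{Proof of Proposition~\ref{prop:net}}

In the axis-parallel case, go through the nontrivial tests of each axis in the order of their thresholds, and accumulate their weights. When the accumulated weight exceeds $\tau=w(\T_n)/(4dk)$, select the current test and reset the counter. At most $4dk$ tests are selected in total. Take two sample points in the same cell. On each axis, the tests separating them form a run of consecutive unselected tests, whose weight is at most $\tau$. Summing over the axes gives the net property.

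In the oblique case, call a pair of sample points heavy if the tests separating it have weight larger than $w(\T_n)/(4k)$. By averaging, some test separates at least a fraction $1/(4k)$ of any given set of heavy pairs. We select tests greedily. After $\nu k\ge8k\log n$ steps, at most $\binom n2n^{-2}<1$ heavy pairs remain unseparated.\qed

\subsection*{Proof of Proposition~\ref{prop:dev}}

Put $\phi_h=(h-g^*)^2\in[0,1]$, and let $(\X_i')$ be an independent copy of $(\X_i)$. By Jensen's inequality,
\[
\E\sup_h\exp\Big(\frac{n\,\ell(g^*,h)-2\|h-g^*\|^2}{3}\Big)\le\E\sup_h\prod_{i=1}^n\exp\Big(\frac{\phi_h(\X_i')-2\phi_h(\X_i)}{3}\Big).
\]
Condition on the unordered pairs $\{\X_i,\X_i'\}$, and bound the supremum by a sum over at most $S$ restrictions. The orders within the pairs are independent and uniform. For $a,b\in[0,1]$,
\[
\tfrac12\big(e^{(a-2b)/3}+e^{(b-2a)/3}\big)=e^{-(a+b)/6}\cosh\frac{a-b}2\le e^{-(a+b)/6+(a-b)^2/8}\le1 .
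\]
The expectation is thus at most $S$, and Markov's inequality concludes.\qed

\subsection*{Proof of Proposition~\ref{prop:geometry}}

We use the upper bound theorem \cite{McMullen}: a $D$-dimensional polytope with $m$ facets has at most $C_Dm^{\lfloor D/2\rfloor}$ vertices. If the polytope is simple, each vertex lies in $D!$ flags of faces. The barycentric subdivisions of the polytope and of its boundary then have $D!$ maximal simplices per vertex.

Fix a simplex $\Sigma$ containing $F$ in its interior, and discard trivial tests. Each test can be translated slightly without changing its trace on $F$, in such a way that no point of $F$ lies on its boundary. We also translate the facets of $\Sigma$ slightly. If these translations are generic, hyperplanes with a common point have linearly independent normals. All the polytopes below are then simple.

\emph{First assertion.} For axis-parallel tests, the cells of $\Part(\N)$ are themselves rules of length at most $2d$, and there are at most $(K+1)^d$ of them.

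For oblique tests, subdivide barycentrically each cell of the arrangement inside $\Sigma$. There are at most $\binom{K+d+1}{d}$ vertices, and each belongs to at most $2^d$ cells. We obtain at most $C_dK^d$ simplices with disjoint interiors. Translate them all by the same small generic vector. Each point of $F$ then lies in exactly one simplex, which comes from its own cell. A simplex is a rule of length $d+1\le2d$.

\emph{Polyhedra.} The points of $F$ outside the polyhedron are covered by the complements of its $k$ half-spaces. If some points lie inside, they are covered by the barycentric subdivision of its intersection with $\Sigma$. This subdivision has at most $C_dk^{\lfloor d/2\rfloor}$ simplices.

\emph{Prototypes and trees.} We first find affine functions $H_1,\dots,H_k$ such that, at each $\x\in F$, the maximum of the $H_j(\x)$ is attained by a single index, which determines $g(\x)$.

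For prototypes $z_j$, take $H_j(\x)=2\langle z_j,\x\rangle-|z_j|^2-j\varepsilon$ with $\varepsilon>0$ small.

For a tree, let the node $v$ test the sign of an affine function $h_v$ that does not vanish on $F$. For a leaf $j$, put
\[
H_j=\sum_{v\text{ ancestor of }j}\varepsilon^{\operatorname{depth}(v)}\,\tau_{vj}\,h_v,
\]
where $\tau_{vj}=\pm1$ is the sign of the branch leading from $v$ to $j$. Let $\x\in F$ belong to the leaf $j$, and let $v$ be the last common ancestor of $j$ and another leaf $j'$. Then
\[
H_j(\x)-H_{j'}(\x)=\varepsilon^{\operatorname{depth}(v)}\big(2|h_v(\x)|+O(\varepsilon)\big),
\]
which is positive for small $\varepsilon$.

Now perturb the constant terms of the $H_j$ generically, without changing the maximizers on $F$. For a large generic $z_0$, the set
\[
\{(\x,z)\in\Sigma\times\R:\ \max_jH_j(\x)\le z\le z_0\}
\]
is a simple polytope of dimension $d+1$ with at most $k+d+2$ facets. Subdivide barycentrically its facets lying in the graphs of the $H_j$, and project them onto $\R^d$. This covers $\Sigma$ by at most $C_dk^{\lfloor(d+1)/2\rfloor}$ simplices. On each of them a fixed $H_j$ attains the maximum, so $g$ is constant on its trace on $F$.\qed

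\subsection*{Proof of Proposition~\ref{prop:embed}}

If some $A_j$ is empty, take $g\equiv1/2$. Otherwise, write each $[U]\setminus A_j$ as a union of at most $t+1$ intervals of integers. To such an interval $[u,v]$ associate
\[
h=(a_j-u+\tfrac12)(a_j-v-\tfrac12).
\]
This is an affine function of $(a_j,a_j^2)$. For integer $a_j$ we have $|h|\ge1/4$, and $h<0$ exactly when $a_j\in[u,v]$. In the maps below, any remaining coordinate of $\R^d$ is set to zero.

\emph{Polyhedra.} Here $d\ge2r$. Let $x(a)=(a_1,a_1^2,\dots,a_r,a_r^2)$. The intersection of the at most $r(t+1)$ half-spaces $\{h>0\}$ contains $x(a)$ exactly when $a\in A_1\times\dots\times A_r$.

\emph{Trees.} Here $d\ge2r-1$. Let $x(a)=(a_1,y)$ with $y=(a_2,a_2^2,\dots,a_r,a_r^2)$. Let $\mathcal L$ be the set of functions $h$ associated with $j\ge2$, viewed as affine functions of $y$. Cut off the half-spaces $\{h<0\}$, $h\in\mathcal L$, one after another, as leaves of value $1/2$. Split the remaining region along the first coordinate at the points $i\pm1/2$, $i\in A_1$, and assign the required values. The tree has at most $(r-1)(t+1)+2t+1$ leaves.

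\emph{Prototypes.} We use the same map as for trees. Let $w=(0,\Lambda,\dots,0,\Lambda)\in\R^{2r-2}$. For $h\in\mathcal L$, let $w_h$ be the reflection of $w$ in the hyperplane $\{h=0\}$. Then
\[
|y-w_h|^2-|y-w|^2=\frac{4\,h(w)\,h(y)}{|\nabla h|^2},
\]
and $h(w)\to+\infty$ as $\Lambda\to\infty$. For large $\Lambda$, at every design point this difference has the sign of $h(y)$ and absolute value larger than $(U+1)^2$.

Take the prototypes $(0,w_h)$, $h\in\mathcal L$, with label $1/2$. Take also the prototypes $(i,w)$, $i\in A_1+\{-1,0,1\}$, with label $1/2+\delta\mathbf 1_{A_1}(i)$.

If $h(y)<0$ for some $h\in\mathcal L$, the nearest prototype is of the first kind. Otherwise it is some $(i,w)$ with $i$ nearest to $a_1$. If $a_1\in A_1$, then $i=a_1$. If $a_1\notin A_1$, then $i\notin A_1$, since otherwise $i-1$ or $i+1$ would be nearer. In all cases the label is the required one. There are at most $(r-1)(t+1)+3t$ prototypes.\qed

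\end{document}
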